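\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thm*}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem*{ntt}{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\wh}{\widehat}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Every closed set is a stabilized Krivine set]{Every non-empty closed set of $p$'s is a stabilized Krivine set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B03, 46B06, 46B07, 46B25, 46B45}
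\keywords{Krivine's theorem, finite block representability, spreading models, Nakano norms}

\begin{abstract}
Given an arbitrary non-empty closed set $F\subseteq[1,\infty]$, we construct a reflexive Banach space $X$ with a 1-unconditional basis such that the Krivine set of every block subspace of $X$ equals $F$. This characterizes the stabilized Krivine sets and solves a problem of Beanland, Freeman and Motakis. Moreover, each infinite dimensional subspace of $X$ admits an $\ell_p$ spreading model precisely when $p\in F$, and if $F$ is well ordered there are no other spreading models. If $F\subset(1,\infty)$, then $X$ is uniformly convex and uniformly smooth.
\end{abstract}

\maketitle

\section{Introduction}

Tsirelson's example \cite{T} shows that an infinite dimensional Banach space need not contain $c_0$ or any $\ell_p$. At the level of finite block sequences these spaces cannot be avoided. By Krivine's theorem \cite{K}, if $Y$ is a space with a basis, then the set $K(Y)$ of those $p\in[1,\infty]$ for which $\ell_p$ is finitely block represented in $Y$ is non-empty. Here and below $\ell_\infty$ stands for $c_0$. The set $K(Y)$ is closed, and it is called the Krivine set of $Y$. Rosenthal \cite{R} showed that after passing to a block subspace one may assume that $K(Z)=K(Y)$ for all block subspaces $Z$ of $Y$. In that case $K(Y)$ is called a \emph{stabilized Krivine set}.

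Rosenthal asked whether such a set can have more than one point, and Odell and Schlumprecht \cite{OS1} showed that it can be all of $[1,\infty]$. Habala and Tomczak-Jaegermann \cite{HT} asked whether it must be connected. Beanland, Freeman and Motakis \cite{BFM} answered this in the negative by realizing every finite set, and every increasing sequence together with its limit. They asked whether each interval $[p_1,p_2]$ can be realized and, in general, which closed sets can \cite[Problem 2]{BFM}. Argyros and Motakis \cite{AM} later obtained the intervals $[p,\infty]$. We know of no earlier example of a non-degenerate bounded interval, or of a decreasing sequence with its limit. We prove that all non-empty closed sets occur.

\begin{thm*}
Let $F$ be a non-empty closed subset of $[1,\infty]$. There is a reflexive Banach space $X$ with a 1-unconditional basis which has the following properties.
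\begin{itemize}
\item[(i)] If $Y$ is a block subspace of $X$ and $1\le p\le\infty$, then $\ell_p$ is finitely block represented in $Y$ if and only if $p\in F$.
\item[(ii)] If $Y$ is an infinite dimensional subspace of $X$ and $1\le p\le\infty$, then $Y$ admits an $\ell_p$ spreading model if and only if $p\in F$.
\item[(iii)] If $F$ is well ordered, that is, if it contains no infinite strictly decreasing sequence, then every spreading model admitted by $X$ is equivalent to the unit vector basis of $\ell_p$ for some $p\in F$.
\item[(iv)] Unless $F=\{1\}$ or $F=\{\infty\}$, the space $X$ is $(\min F)$-convex and $(\max F)$-concave with constants one. In particular, if $F\subset(1,\infty)$, then $X$ is uniformly convex and uniformly smooth.
\end{itemize}
\end{thm*}

Thus a subset of $[1,\infty]$ is a stabilized Krivine set if and only if it is non-empty and closed. The theorem also adds to what was known for the sets treated in \cite{BFM}. For an increasing sequence, it was left undecided there whether the limit exponent occurs as a spreading model in every subspace. In our space it does. It was also asked whether the space of \cite{BFM} with two exponents in $(1,\infty)$ is super-reflexive. We do not decide this for that space, but (iv) provides uniformly convex spaces with the same Krivine sets and spreading models.

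The hypothesis in (iii) is necessary. Consider the spreading models of the weakly null sequences of a separable space, up to equivalence and ordered by domination. Sari \cite{S} proved that this set is uncountable if it contains an infinite strictly increasing sequence, and Dodos \cite{D} proved that if it is uncountable, then it contains an antichain of size continuum. The $\ell_p$ bases form a chain. Hence, if the spreading models of a separable reflexive space are exactly the $\ell_p$ with $p\in F$, then $F$ is well ordered.

Our construction uses saturation under constraints, which originates in \cite{OS1}, \cite{OS2}, in the form developed in \cite{ABM} and \cite{BFM}. From the last two papers we take very fast growing sequences of averages and the idea of an index which determines the spreading models; a numerical index of this kind appears in \cite{KM}. From \cite{BFM} we also take the idea of excluding an exponent by joining together the tails of many norming families. In \cite{BFM} the norm has one layer for each point of $F$, and the layer of each exponent generates the next exponent. This depends on the order type of $F$. We replace it with three ingredients.

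First, we use only two kinds of auxiliary seminorms. The seminorms $\al_m$ are the usual averages. The seminorms $\beta_j$ are flat combinations of $j!$ averages. Every block subspace contains vectors which are detected by one prescribed $\beta_j$ and by no other seminorm of large size, like the exact vectors of Schlumprecht's space \cite{Sc}. We may therefore attach to $\beta_j$ an arbitrary exponent $p_j\in F$. Constraints on weighted functionals were used for another purpose in \cite{AM}.

Second, the seminorms are combined in a Nakano norm, in which each term is raised to its own exponent. This allows tails with unrelated exponents to be joined. It is natural in view of the theorem of Hern\'andez and Ruiz \cite{HR} that a separable Nakano function space contains a lattice copy of $\ell_p$ exactly when $p$ is in the essential range of its exponent.

Third, at each stage of the definition we pass to the $q$-concave envelope, where $q=\max F$. This supplies the lower $\ell_q$ estimate, and it leads to (iv).

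Section 2 collects notation and two elementary lemmas, and the space is defined in Section 3. Section 4 contains the lower and upper estimates on which the rest depends. In Sections 5 and 6 we study the spreading models of $X$ and of its subspaces. In Section 7 we exclude the exponents outside $F$ and complete the proof of the theorem.

\section{Preliminaries}

Scalars are real. We write $p'$ for the conjugate exponent of $p$ and $\|\cdot\|_p$ for the $\ell_p$ norm. We put $1/\infty=0$, and an $\ell_\infty$ sum is a maximum. For $x\in c_{00}$, $\ran x$ is the smallest interval containing $\supp x$, and $Ex$ is the restriction of $x$ to $E\subseteq\N$. Subspaces are closed and infinite dimensional, and the vectors of a block sequence are non-zero.

The space $\ell_p$ is \emph{finitely block represented} in a space with a basis if, for all $n$ and $\varepsilon>0$, some block sequence of length $n$ is $(1+\varepsilon)$-equivalent to the unit vector basis of $\ell_p^n$. A seminormalized basic sequence $(x_i)$ \emph{generates the spreading model} $\|\cdot\|_*$ if, for all $a=(a_k)_{k=1}^n$,
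\[
\Big\|\sum_{k=1}^n a_kx_{i_k}\Big\|\longrightarrow\|a\|_*\quad\text{as } i_1\to\infty,\ i_1<\dots<i_n .
\]
Every seminormalized basic sequence has a subsequence generating a spreading model \cite{BS}. A space \emph{admits} the spreading models generated by its sequences. We speak of an \emph{$\ell_p$ spreading model} if $\|\cdot\|_*$ is equivalent to $\|\cdot\|_p$. Krivine's theorem, applied to the spreading model, shows that if a block sequence in $Y$ generates an $\ell_p$ spreading model, then $p\in K(Y)$.

A \emph{lattice seminorm} is a seminorm $\nu$ on $c_{00}$ such that $|x|\le|y|$ implies $\nu(x)\le\nu(y)$. Fix $1<q\le\infty$. If $q<\infty$, the \emph{envelope} of $\nu$ is
\[
\wh\nu(x)=\sup\Big\{\Big(\sum_l\nu(x_l)^q\Big)^{1/q}:\ \sum_l|x_l|^q\le|x|^q\Big\},
\]
where the sums are finite and the last inequality is coordinatewise. If $q=\infty$, we put $\wh\nu=\nu$. We call $\nu$ \emph{$q$-concave} if $\wh\nu=\nu$; this is $q$-concavity with constant one in the sense of \cite{LT}.

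\begin{lem}\label{envelope}
Let $\nu,\nu_1,\dots,\nu_n$ be lattice seminorms.
\begin{itemize}
\item[(i)] If the $\nu_i$ are $q$-concave, then so are their non-negative linear combinations, the seminorms $x\mapsto\nu_i(Ex)$, and $(\sum_i\nu_i^b)^{1/b}$ for $1\le b\le q$.
\item[(ii)] $\wh\nu$ is a $q$-concave lattice seminorm and $\nu\le\wh\nu$. If $\nu_1$ is $q$-concave and $\nu\le\nu_1$ on the vectors supported in a set $R$, then $\wh\nu\le\nu_1$ on those vectors.
\item[(iii)] If $\nu$ is $q$-concave and the sets $E_l$ are disjoint, then $(\sum_l\nu(E_lx)^q)^{1/q}\le\nu(x)$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume $q<\infty$. Part (i) is Minkowski's inequality. In the definition of $\wh\nu$ we may write $x_l=\xi_lx$ with non-negative multipliers satisfying $\sum_l\xi_l^q\le1$. So $\wh\nu$ is a supremum of lattice seminorms. It is finite, since $\nu$ is dominated by the $q$-concave seminorm $\sum_i|x(i)|\nu(e_i)$. Decomposing each $x_l$ once more shows that $\wh\nu$ is $q$-concave. The remaining statements are immediate from the definition.
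\end{proof}

We shall often use (i) and (ii) in the following way: we bound $\nu$ by a $q$-concave expression, and conclude that the same expression bounds $\wh\nu$.

For a finite sequence $\la=(\la_k)$ in $[1,\infty)$, the \emph{Nakano norm} of $c=(c_k)$ is
\[
\|c\|_{(\la_k)}=\inf\Big\{\rho>0:\ \sum_k(|c_k|/\rho)^{\la_k}\le1\Big\}.
\]
It is a lattice norm which lies between $\|c\|_\infty$ and $\|c\|_1$.

\begin{lem}\label{nakano}
Partition the indices into sets $G_i$, and let $u_i$ be the Nakano norm of $(c_k)_{k\in G_i}$. If $\la_k\ge b$ for all $k$, then $\|c\|_{(\la_k)}\le\|(u_i)\|_b$. If $\la_k\le p<\infty$ for all $k$, then $\|c\|_{(\la_k)}\ge\|(u_i)\|_p$.
\end{lem}

\begin{proof}
If $0<u_i\le\rho$, then $\sum_{k\in G_i}(|c_k|/\rho)^{\la_k}$ is a convex combination of the numbers $(u_i/\rho)^{\la_k}$, $k\in G_i$. It is therefore at most $(u_i/\rho)^b$ in the first case and at least $(u_i/\rho)^p$ in the second. Take $\rho=\|(u_i)\|_b$ and $\rho=\|(u_i)\|_p$, respectively, and sum over $i$.
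\end{proof}

\section{The construction of the space $X$}

Until the proof of the main theorem at the end of Section 7, we assume that $F$ is closed and
\[
\min F=1<q=\max F\le\infty .
\]
The general case will follow by convexification. All envelopes are taken with respect to this $q$. We put $\theta=1/6$ and $n_j=j!$.

If $F\ne\{1,q\}$, fix $t\in F$ with $1<t<q$. Fix also a sequence $(p_j)$ in $F\setminus\{q\}$ such that each point of $F\setminus\{q\}$ is the limit of a subsequence of $(p_j)$. If $F=\{1,q\}$, put $t=1$ and omit the seminorms $\beta_j$ below; all statements about them are then void.

\subsection*{Gauges and families}
A \emph{gauge} is one of the symbols $\al_m$, $\beta_j$ with $m,j\in\N$. Each gauge $\gamma$ has a \emph{size} $s(\gamma)$ and a \emph{label} $\la(\gamma)\in F\setminus\{q\}$, given by
\[
s(\al_m)=m,\quad\la(\al_m)=t,\qquad s(\beta_j)=j,\quad\la(\beta_j)=p_j .
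\]

\begin{ntt}
A \emph{term} is a pair $(\gamma,E)$, where $\gamma$ is a gauge and $E$ is a non-empty finite interval of $\N$.
\begin{itemize}
\item[(i)] A term $(\gamma,E)$ lies \emph{beyond} $m$ if $s(\gamma)>m$ and $\min E>m^2$.
\item[(ii)] A sequence of terms $((\gamma_k,E_k))_k$ is \emph{very fast growing} if $(\gamma_{k+1},E_{k+1})$ lies beyond $\max E_k$ for every $k$.
\item[(iii)] A very fast growing family $((\gamma_k,E_k))_{k=1}^d$ is \emph{admissible} if $d\le\min E_1$.
\end{itemize}
\end{ntt}

These properties are preserved when terms are deleted or intervals are replaced by non-empty subintervals.

\subsection*{The norm}
Given a lattice norm $\|\cdot\|$ on $c_{00}$, we interpret the gauges as lattice seminorms:
\begin{align*}
\al_m(x)&=m^{-1/q'}\sup\Big\{\sum_{l=1}^m\|E_lx\|:\ E_1<\dots<E_m\text{ intervals}\Big\},\\
\beta_j(x)&=\theta\,n_j^{-1/t'}\sup\Big\{\sum_{l=1}^d\al_{m_l}(E_lx):\ d\le n_j,\ ((\al_{m_l},E_l))_{l=1}^d\text{ admissible}\Big\}.
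\end{align*}
A very fast growing family $\cF=((\gamma_k,E_k))_{k=1}^d$ defines the lattice seminorm
\[
\cF(x)=\big\|(\gamma_k(E_kx))_{k=1}^d\big\|_{(\la(\gamma_k))}.
\]
Finally, let
\begin{equation}\label{Phi}
\Phi(x)=\max\Big\{\|x\|_\infty,\ \theta\sup_{\cF\text{ admissible}}\cF(x)\Big\}.
\end{equation}

The map $\|\cdot\|\mapsto\wh\Phi$ is monotone, and it preserves the class of lattice norms lying between $\|\cdot\|_\infty$ and $\|\cdot\|_1$. It also commutes with increasing limits, because it is built from suprema of continuous monotone functions of finitely many values. Iterating it, starting from $\|\cdot\|_\infty$, we obtain an increasing sequence of norms whose limit satisfies
\begin{equation}\label{implicit}
\|x\|=\wh\Phi(x)\qquad(x\in c_{00}).
\end{equation}
From now on $\|\cdot\|$ is this norm, the gauges are computed from it, and $X$ is the completion of $(c_{00},\|\cdot\|)$.

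\begin{rem}\label{basic}
The unit vectors form a normalized 1-unconditional basis of $X$, and $\|\cdot\|$ is $q$-concave. For admissible $\cF$ we have $\theta\cF(x)\le\|x\|$. Moreover $\gamma(x)\le\|x\|$ for each gauge $\gamma$. For $\al_m$ this follows from H\"older's inequality and Lemma \ref{envelope}(iii). For $\beta_j$, H\"older's inequality gives $n_j^{-1/t'}\sum_l\al_{m_l}(E_lx)\le\cF(x)$, where $\cF=((\al_{m_l},E_l))_l$.
\end{rem}

We need four more kinds of lattice seminorms. For $1\le p<\infty$ and $D,m\in\N$ let
\begin{gather*}
A_m=\sup_{l>m}\al_l,\qquad B^p_m=\sup\{\beta_j:\ j>m,\ p_j\le p\},\\
\Gamma^p_m=\sup\{\gamma:\ s(\gamma)>m,\ \la(\gamma)\le p\}.
\end{gather*}
Let $\tau^p_{D,m}(x)$ be the supremum of $\cF(x)$ over the very fast growing families with at most $D$ terms, all of which lie beyond $m$ and have labels at most $p$. An empty supremum is $0$. These seminorms decrease with $m$, and the envelopes of the first three are bounded by $\|\cdot\|$. Clearly
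\begin{equation}\label{tauGamma}
\wh\tau^p_{D,m}\le D\,\wh\Gamma^p_m,\qquad\text{and}\qquad
\wh\tau^p_{1,m}(x)=\wh\Gamma^p_m(x)\ \text{ if }\min\supp x>m^2 .
\end{equation}

\section{Estimates on finite block sequences of $X$}

We show that the seminorms $\wh\tau^p_{D,m}$ control the norm of a sum of blocks both from below and from above. We start with the lower estimate.

\begin{prop}\label{lower}
Let $1\le p<\infty$ and $x_1<\dots<x_M$. Let $D,m_1,\dots,m_M\in\N$ satisfy $MD\le m_1^2$ and $m_{i+1}\ge\max\supp x_i$ for $i<M$. Then for all scalars $a=(a_i)_{i=1}^M$,
\[
\Big\|\sum_{i=1}^Ma_ix_i\Big\|\ge\theta\|a\|_p\min_i\wh\tau^p_{D,m_i}(x_i).
\]
\end{prop}

\begin{proof}
Write $\tau_i=\tau^p_{D,m_i}$. We may assume that the minimum is positive. Fix $0<\rho<\min_i\wh\tau_i(x_i)$. We first claim that
\begin{equation}\label{join}
\Big\|\sum_ia_iz_i\Big\|\ge\theta\rho\|a\|_p
\end{equation}
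whenever $\supp z_i\subseteq\supp x_i$ and $\tau_i(z_i)>\rho$ for all $i$. Choose families $\cF_i$ as in the definition of $\tau_i$ with $\cF_i(z_i)>\rho$. We may assume that the intervals of $\cF_i$ lie in $\ran x_i$. Since $m_{i+1}\ge\max\supp x_i$, the concatenation $\cF$ of $\cF_1,\dots,\cF_M$ is very fast growing. It has at most $MD\le m_1^2$ terms and its first term lies beyond $m_1$, so it is admissible. Lemma \ref{nakano} gives $\cF(\sum_ia_iz_i)\ge\rho\|a\|_p$, and \eqref{join} follows. If $q=\infty$, take $z_i=x_i$ and the proof is complete.

Let $q<\infty$. For each $i$ choose finitely many vectors $x_{i,l}$ with $\tau_i(x_{i,l})>0$ such that
\[
\sum_l|x_{i,l}|^q\le|x_i|^q\quad\text{and}\quad\rho_i:=\Big(\sum_l\tau_i(x_{i,l})^q\Big)^{1/q}>\rho .
\]
Put $w_{i,l}=\tau_i(x_{i,l})^q/\rho_i^q$ and $z_{i,l}=w_{i,l}^{-1/q}x_{i,l}$. Then $\sum_lw_{i,l}=1$ and $\tau_i(z_{i,l})=\rho_i>\rho$. For a multi-index $L=(l_1,\dots,l_M)$ let
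\[
w_L=\prod_iw_{i,l_i},\qquad v_L=w_L^{1/q}\sum_ia_iz_{i,l_i}.
\]
The $x_i$ have disjoint supports, so
\[
\sum_L|v_L|^q=\sum_i|a_i|^q\sum_l|x_{i,l}|^q\le\Big|\sum_ia_ix_i\Big|^q .
\]
By $q$-concavity, \eqref{join}, and $\sum_Lw_L=1$, we obtain
\[
\Big\|\sum_ia_ix_i\Big\|^q\ge\sum_L\|v_L\|^q\ge(\theta\rho\|a\|_p)^q .\qedhere
\]
\end{proof}

\begin{ntt}
In the rest of this section $R_1<\dots<R_n$ are non-empty finite intervals, $V$ is the space of vectors supported in $R=\bigcup_iR_i$, and $z_i=R_iz$ for $z\in V$. For a decreasing sequence of lattice seminorms $\nu=(\nu_m)_m$, put
\[
\Delta^\nu(z)=\sum_{i+2\le w\le n}(\max R_i)\,\wh\nu_{\min R_{i+1}}(z_w),
\]
the sum being over pairs $(i,w)$. This is a $q$-concave seminorm.
\end{ntt}

When a family is evaluated on $V$, we always discard the terms whose intervals miss $R$. We also use the following observation. Among pairwise disjoint intervals, at most two meet both a given $R_i$ and some other $R_w$, since each such interval contains an endpoint of $R_i$.

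\begin{lem}\label{split}
Let $\cF$ be a non-empty admissible family all of whose intervals meet $R$, and let $i$ be the least index such that one of them meets $R_i$. Then $\cF$ has at most $\max R_i$ terms, and it can be partitioned into three possibly empty subfamilies as follows.
\begin{itemize}
\item[(i)] The intervals of $\cF_1$ meet no $R_w$ with $w\ne i$.
\item[(ii)] $\cF_2$ has at most one term.
\item[(iii)] The terms of $\cF_3$ lie beyond $\min R_{i+1}$, and $\cF_3$ is empty if $i=n$.
\end{itemize}
\end{lem}

\begin{proof}
The first interval $E_1$ meets $R_i$, so the number of terms is at most $\min E_1\le\max R_i$. If $i=n$, or if no interval reaches $\min R_{i+1}$, take $\cF_1=\cF$. Otherwise let $k_0$ be least with $\max E_{k_0}\ge\min R_{i+1}$, and divide the terms according to whether $k<k_0$, $k=k_0$ or $k>k_0$.
\end{proof}

\begin{prop}\label{upper}
Let $1\le p\le b\le q$ with $p<\infty$, and assume that no label lies in the open interval $(p,b)$. Then for $z\in V$,
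\[
\|z\|\le6\Big(\sum_{i=1}^n\|z_i\|^b\Big)^{1/b}+6\sum_{i+2\le w\le n}\wh\tau^p_{\max R_i,\min R_{i+1}}(z_w).
\]
\end{prop}

\begin{proof}
Write the right hand side as $6H_1(z)+6H_2(z)$, and put $H=H_1+H_2$. By Lemma \ref{envelope}, $H$ is a $q$-concave norm on the finite dimensional space $V$. Let $L$ be the least constant such that $\|\cdot\|\le LH$ on $V$. Fix $z\in V$ and an admissible family $\cF$. We split $\cF$ into three subfamilies.

\emph{Terms with label greater than $p$ whose interval meets only one $R_i$.} Their labels are at least $b$. Those which meet a given $R_i$ form an admissible family, whose value at $z$ is at most $\|z_i\|/\theta$. By Lemma \ref{nakano}, the value of the whole subfamily at $z$ is at most $H_1(z)/\theta$.

\emph{Terms with label greater than $p$ whose interval meets several $R_i$.} For such a term $(\gamma_k,E_k)$, let $z^{(k)}$ be the sum of the $z_i$ with $R_i\cap E_k\ne\varnothing$. Then $\gamma_k(E_kz)\le\|z^{(k)}\|\le LH(z^{(k)})$. Each $z_i$ occurs in at most two of these sums. By Lemma \ref{nakano}, the value of this subfamily at $z$ is at most
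\[
L\Big(\sum_kH_1(z^{(k)})^b\Big)^{1/b}+L\sum_kH_2(z^{(k)})\le2LH(z).
\]

\emph{Terms with label at most $p$.} If there are any, apply Lemma \ref{split} to them, obtaining $i$ and $\cF_1,\cF_2,\cF_3$. Then $\cF_1(z)\le\|z_i\|/\theta$ and $\cF_2(z)\le\|z\|\le LH(z)$. If $\cF_3$ is non-empty, then
\[
\cF_3(z)\le\sum_{w>i}\cF_3(z_w)\le\frac{\|z_{i+1}\|}{\theta}+\sum_{w\ge i+2}\tau^p_{\max R_i,\min R_{i+1}}(z_w).
\]
So the value of this subfamily at $z$ is at most $(2/\theta+L)H(z)$.

Adding the three bounds gives $\theta\cF(z)\le(3+3\theta L)H(z)$. Also $\|z\|_\infty\le H(z)$. Hence $\Phi\le(3+L/2)H$ on $V$. Since $H$ is $q$-concave, \eqref{implicit} gives $\|\cdot\|\le(3+L/2)H$ on $V$. Thus $L\le3+L/2$, that is, $L\le6$.
\end{proof}

The last result of this section describes the action of the gauges on $V$.

\begin{lem}\label{gauges}
For $z\in V$, $m\in\N$ and $1\le p<\infty$ we have
\begin{align}
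\al_m(z),\ \wh A_m(z)&\le\Big(\sum_i\|z_i\|^q\Big)^{1/q}+2m^{-1/q'}\sum_i\|z_i\|,\label{Aest}\\
\wh B^p_m(z)&\le2\Big(\sum_i\wh B^p_m(z_i)^q\Big)^{1/q}+m^{-1/t'}\|z\|+\Delta^A(z).\label{Best}
\end{align}
\end{lem}

\begin{proof}
Let $E_1<\dots<E_m$. By H\"older's inequality and Lemma \ref{envelope}(iii), the intervals which meet at most one $R_i$ contribute at most $m^{1/q'}(\sum_i\|z_i\|^q)^{1/q}$ to $\sum_l\|E_lz\|$. The others contribute at most $2\sum_i\|z_i\|$. This proves the bound for $\al_m$. That bound is $q$-concave and decreases with $m$, so it also holds for $\wh A_m$.

Next, apply Lemma \ref{split} to a family in the definition of $\beta_j(z)$. The contribution of $\cF_1$ is at most $\beta_j(z_i)$, and that of $\cF_2$ is at most $n_j^{-1/t'}\|z\|$. The family $\cF_3$ contributes at most $\beta_j(z_{i+1})$ on $z_{i+1}$, and at most $(\max R_i)A_{\min R_{i+1}}(z_w)$ on each $z_w$ with $w\ge i+2$. Therefore
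\[
\beta_j(z)\le2\max_i\beta_j(z_i)+n_j^{-1/t'}\|z\|+\Delta^A(z).
\]
Since $n_j\ge j$, the right hand side of \eqref{Best} bounds $B^p_m$ on $V$. It is $q$-concave, so it bounds $\wh B^p_m$.
\end{proof}

\section{The spreading models of $X$}

We now attach indices to a block sequence and show that they govern its spreading models.

\begin{defn}
Let $\bar x=(x_i)$ be a bounded block sequence and $1\le p<\infty$. The \emph{index} of $\bar x$ with respect to a decreasing sequence of lattice seminorms $(\nu_m)$ is
\[
\lim_{m\to\infty}\limsup_{i\to\infty}\wh\nu_m(x_i).
\]
The indices with respect to $(A_m)$, $(B^p_m)$ and $(\Gamma^p_m)$ are denoted by $I_A(\bar x)$, $I_B^p(\bar x)$ and $I^p(\bar x)$.
\end{defn}

\begin{rem}\label{indices}
An index which vanishes for $\bar x$ vanishes for all subsequences of $\bar x$. If $p<t$, then $I^p=I_B^p$. If $p\ge t$, then $\max\{I_A,I_B^p\}\le I^p\le I_A+I_B^p$.
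\end{rem}

Suppose that the index of $\bar x$ with respect to $\nu=(\nu_m)$ vanishes. Then $\bar x$ has a subsequence, again denoted by $(x_i)$, such that
\begin{equation}\label{sparse}
(\max\supp x_i)\,\wh\nu_{\min\supp x_{i+1}}(x_w)\le2^{-i}\qquad\text{for all }w>i .
\end{equation}
Indeed, once $x_i$ is chosen, take $m$ with $\limsup_w\wh\nu_m(x_w)<2^{-i}/\max\supp x_i$. Then discard finitely many of the later vectors, so that the remaining ones are supported after $m$ and satisfy this bound. We call a sequence satisfying \eqref{sparse} \emph{$\nu$-sparse}. If $(x_i)$ is $\nu$-sparse and $S$ is finite, then with respect to the intervals $\ran x_i$, $i\in S$, we have
\begin{equation}\label{Delta}
\Delta^\nu\Big(\sum_{i\in S}a_ix_i\Big)\le|S|^2\,2^{-\min S}\|a\|_\infty .
\end{equation}

\begin{prop}\label{sm}
Let $\bar x=(x_i)$ be a seminormalized block sequence with $\|x_i\|\le1$ which generates the spreading model $\|\cdot\|_*$. The following hold for all $a\in c_{00}$.
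\begin{itemize}
\item[(i)] $\|a\|_*\ge(\inf_i\|x_i\|)\|a\|_q$, and $\|a\|_*\ge\theta I^p(\bar x)\|a\|_p$ for $1\le p<\infty$.
\item[(ii)] If $1\le b\le q$ and $I^p(\bar x)=0$ for all $1\le p<b$, then $\|a\|_*\le6\|a\|_b$.
\end{itemize}
\end{prop}

\begin{proof}
Let $a=(a_k)_{k=1}^n$.

(i) The first inequality follows from Lemma \ref{envelope}(iii). Let $c<I^p(\bar x)$. For every $m$ there are infinitely many $i$ with $\wh\Gamma^p_m(x_i)>c$. Put $m_1=n$. Choose inductively $i_1<\dots<i_n$, with $i_1$ as large as we wish, so that
\[
\min\supp x_{i_k}>m_k^2,\qquad\wh\Gamma^p_{m_k}(x_{i_k})>c,
\]
where $m_{k+1}=\max\supp x_{i_k}$. By \eqref{tauGamma} and Proposition \ref{lower} with $D=1$, we get $\|\sum_ka_kx_{i_k}\|\ge\theta c\|a\|_p$.

(ii) The case $b=1$ is the triangle inequality. Otherwise fix $1\le p<b$ and pass to a $\Gamma^p$-sparse subsequence. Apply Proposition \ref{upper} with both exponents equal to $p$. With \eqref{tauGamma} and \eqref{Delta} it gives
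\[
\Big\|\sum_{k=1}^na_kx_{i_k}\Big\|\le6\|a\|_p+6n^22^{-i_1}\|a\|_\infty .
\]
Let $i_1\to\infty$, and then let $p$ increase to $b$.
\end{proof}

\begin{cor}\label{wellordered}
If $F$ is well ordered, then every spreading model generated by a normalized block sequence in $X$ is an $\ell_b$ spreading model for some $b\in F$.
\end{cor}

\begin{proof}
Let $\bar x$ be the sequence, and let $b$ be the least element of
\[
\{p\in F\setminus\{q\}:\ I^p(\bar x)>0\}\cup\{q\}.
\]
By Proposition \ref{sm}(i), the spreading model dominates the basis of $\ell_b$. Let $1\le p<b$ and put $p^*=\max(F\cap[1,p])$. All labels belong to $F$, so $I^p(\bar x)=I^{p^*}(\bar x)=0$. Now apply Proposition \ref{sm}(ii).
\end{proof}

\section{The spreading models of the subspaces of $X$}

Throughout this section $Y$ is a block subspace of $X$. We first find an $\ell_q$ spreading model in $Y$. Averaging the sequence which generates it gives an $\ell_t$ spreading model. Averaging once more, with suitable lengths, gives an $\ell_p$ spreading model for any prescribed $p\in F\setminus\{q\}$.

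\begin{lem}\label{long}
Let $1\le r<q$ and $C>0$. Let $(u_i)$ be a block sequence and let $S_1<S_2<\cdots$ be finite sets with $|S_k|\to\infty$ such that
\[
\Big\|\sum_{i\in S}u_i\Big\|\le C\Big(\frac{|S|}{|S_k|}\Big)^{1/r}\qquad\text{for all $k$ and all }S\subseteq S_k .
\]
Then the vectors $y_k=\sum_{i\in S_k}u_i$ satisfy $I_A(\bar y)=0$.
\end{lem}

\begin{proof}
Fix $L\in\N$. If $|S_k|\ge L$, divide $S_k$ into $L$ successive sets with at most $2|S_k|/L$ elements each. This writes $y_k$ as a sum of $L$ successive vectors of norm at most $2CL^{-1/r}$. By \eqref{Aest},
\[
\wh A_m(y_k)\le2CL^{1/q-1/r}+4CLm^{-1/q'}.
\]
Since $q'<\infty$, we get $I_A(\bar y)\le2CL^{1/q-1/r}$, and $L$ is arbitrary.
\end{proof}

\begin{lem}\label{improve}
Let $\bar x$ be a normalized block sequence which generates a spreading model, and assume that $I^p(\bar x)>0$ for some $p<q$. Then $\bar x$ has a normalized block sequence $\bar y$ with $I_A(\bar y)=0$. If $I_A(\bar x)=0$, we may arrange in addition that $I_B^\sigma(\bar y)=0$ for all $1\le\sigma<\infty$.
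\end{lem}

\begin{proof}
Let $\varphi(N)$ be the norm, in the spreading model, of the sum of $N$ unit vectors. By Proposition \ref{sm}(i), $\varphi(N)\ge cN^{1/p}$ for some $c>0$. Fix $r\in(p,q)$. Since $\varphi(N)N^{-1/r}\to\infty$, there are $N_1<N_2<\cdots$ such that
\[
\varphi(N)\le\varphi(N_k)(N/N_k)^{1/r}\qquad\text{for all }N\le N_k .
\]
If $I_A(\bar x)=0$, pass to an $A$-sparse subsequence; this does not change $\varphi$. Choose successive sets $S_k$ with $|S_k|=N_k$, so far out that $N_k^22^{-\min S_k}\to0$ and
\[
\tfrac12\varphi(|S|)\le\Big\|\sum_{i\in S}x_i\Big\|\le2\varphi(|S|)\qquad\text{for all }S\subseteq S_k .
\]
Let $y_k$ be the normalization of $\sum_{i\in S_k}x_i$. Lemma \ref{long} applies with $C=4$, so $I_A(\bar y)=0$. In the $A$-sparse case, \eqref{Best} and \eqref{Delta} give
\[
\wh B^\sigma_m(y_k)\le\frac{4N_k^{1/q}}{\varphi(N_k)}+m^{-1/t'}+N_k^22^{-\min S_k}.
\]
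Let $k\to\infty$ and then $m\to\infty$.
\end{proof}

\begin{prop}\label{stepq}
There is a normalized block sequence $\bar z$ in $Y$ such that $I^p(\bar z)=0$ for all $1\le p<q$, and which generates a spreading model with $\|a\|_q\le\|a\|_*\le6\|a\|_q$.
\end{prop}

\begin{proof}
Start with any normalized block sequence in $Y$ which generates a spreading model. If $I^p=0$ for all $p<q$, stop. Otherwise Lemma \ref{improve} gives a sequence with $I_A=0$, and we pass to a subsequence generating a spreading model. If now $I^p=0$ for all $p<q$, stop. Otherwise a second application of the lemma gives a sequence for which $I_A$ and all the $I_B^p$ vanish, and therefore all the $I^p$ vanish. Pass to a subsequence generating a spreading model. In each case the estimates follow from Proposition \ref{sm}.
\end{proof}

\begin{prop}\label{stept}
There are a block sequence $\bar y=(y_k)$ in $Y$ and integers $M_k$ with the following properties.
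\begin{itemize}
\item[(a)] $\|y_k\|\le1$, $\al_{M_k}(y_k)\ge1/7$, and $((\al_{M_k},\ran y_k))_k$ is very fast growing.
\item[(b)] $I_B^p(\bar y)=0$ for all $1\le p<q$.
\item[(c)] $(\max\supp y_{k-1})\,\wh A_{\min\supp y_k}(y_k)\le1$ for $k\ge2$.
\item[(d)] $\bar y$ generates a spreading model with $(\theta/7)\|a\|_t\le\|a\|_*\le6\|a\|_t$.
\end{itemize}
\end{prop}

\begin{proof}
Take $\bar z$ from Proposition \ref{stepq}. Since $t<q$, Remark \ref{indices} gives $I_A(\bar z)=0$ and $I_B^p(\bar z)=0$ for $p<q$. We may assume that $\bar z$ is $A$-sparse. Put $M_1=1$ and, inductively, $M_k=\max\supp y_{k-1}+1$ and
\[
y_k=\frac{1}{7M_k^{1/q}}\sum_{i\in S_k}z_i .
\]
Here $S_1<S_2<\cdots$, $|S_k|=M_k$, and $S_k$ is so far out that
\[
\|y_k\|\le1,\qquad\min\supp y_k>M_k^2,\qquad M_k^22^{-\min S_k}\le2^{-k}.
\]
Using the intervals $\ran z_i$, $i\in S_k$, in the definition of $\al_{M_k}$, we obtain (a). By \eqref{Best} and \eqref{Delta},
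\[
\wh B^p_m(y_k)\le\max_{i\in S_k}\wh B^p_m(z_i)+m^{-1/t'}+2^{-k},
\]
which gives (b). For (c), let $k\ge2$ and apply \eqref{sparse} with $i=\min S_k-1$. As $\max\supp y_{k-1}\le\max\supp z_i$ and $\min\supp y_k=\min\supp z_{i+1}$, the triangle inequality bounds the left hand side of (c) by $M_k2^{1-\min S_k}\le1$.

Properties (a)--(c) pass to subsequences, so we may assume that $\bar y$ generates a spreading model. By (a), $I^t(\bar y)\ge1/7$. By (b), $I^p(\bar y)=0$ for $p<t$. Proposition \ref{sm} yields (d).
\end{proof}

The next proposition is the point at which the labels $p_j$ come into play.

\begin{prop}\label{stepp}
Assume that $F\ne\{1,q\}$, and let $p\in F\setminus\{q\}$. There is a block sequence in $Y$ which generates a spreading model with
\[
\frac{\theta^2}{49}\|a\|_p\le\|a\|_*\le6\|a\|_p .
\]
\end{prop}

\begin{proof}
Take $\bar y$ from Proposition \ref{stept}. Choose $j_1<j_2<\cdots$ with $p_{j_k}\to p$, and put $N_k=n_{j_k}$. Let
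\[
x_k=\frac{1}{7N_k^{1/t}}\sum_{i\in S_k}y_i,\qquad\mu_k=\min\supp x_k .
\]
Here $\{1\}<S_1<S_2<\cdots$ are intervals with $|S_k|=N_k$, so far out that $\mu_k\ge N_k$, $N_k^2\mu_k^{-1/q'}\to0$, and $\|\sum_{i\in S}y_i\|\le7|S|^{1/t}$ for $S\subseteq S_k$. Then $\|x_k\|\le1$, and $I_A(\bar x)=0$ by Lemma \ref{long}. The family $((\al_{M_i},\ran y_i))_{i\in S_k}$ is admissible, so
\begin{equation}\label{seen}
\beta_{j_k}(x_k)\ge\theta N_k^{-1/t'}\cdot N_k\cdot\frac{1}{49N_k^{1/t}}=\frac{\theta}{49}.
\end{equation}
Let $C_{m,k}=\sup\{\beta_j:\ j>m,\ j\ne j_k\}$. We claim that
\begin{equation}\label{unseen}
\limsup_k\wh C_{m,k}(x_k)\le m^{-1/t'}\qquad\text{for every }m .
\end{equation}

Fix $k$. Write $N=N_k$, $\mu=\mu_k$ and $R_i=\ran y_i$ for $i\in S_k$. Let $z$ be supported in $\bigcup_{i\in S_k}R_i$, and put $z_i=R_iz$. Consider an admissible family $((\al_{m_l},E_l))_{l=1}^d$ with $d\le n_j$, all of whose intervals meet this union.

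\emph{Case 1: $m<j<j_k$.} Then $m\le n_j\le N/j_k$. We have $\al_{m_1}(E_1z)\le\|z\|$. For $l\ge2$ we have $m_l>\max E_1\ge\mu$, so \eqref{Aest} gives
\[
\al_{m_l}(E_lz)\le\Big(\sum_i\|E_lz_i\|^q\Big)^{1/q}+2\mu^{-1/q'}\sum_i\|z_i\| .
\]
By H\"older's inequality and Lemma \ref{envelope}(iii),
\[
\sum_l\Big(\sum_i\|E_lz_i\|^q\Big)^{1/q}\le n_j^{1/q'}\Big(\sum_i\|z_i\|^q\Big)^{1/q}.
\]
Since $1/q'-1/t'=1/t-1/q>0$, it follows that $\beta_j(z)$ is at most
\[
U(z):=m^{-1/t'}\|z\|+\Big(\frac{N}{j_k}\Big)^{1/t-1/q}\Big(\sum_i\|z_i\|^q\Big)^{1/q}+2N\mu^{-1/q'}\sum_i\|z_i\| .
\]

\emph{Case 2: $j>j_k$.} Then $n_j\ge j_kN$. Let $u$ be the least index such that $E_1$ meets $R_u$. On $z_u$ the family contributes at most $\beta_j(z_u)\le\|z_u\|$ to $\beta_j(z)$. Let $i>u$ and put $D_i=\max\supp y_{i-1}$, so that $d\le\max R_u\le D_i$. Among the terms whose intervals meet $R_i$, all but the first have size greater than $\min R_i$. Hence
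\[
\sum_l\al_{m_l}(E_lz_i)\le\|z_i\|+D_iA_{\min R_i}(z_i).
\]
It follows that $\beta_j(z)$ is at most
\[
W(z):=\Big(\sum_i\|z_i\|^q\Big)^{1/q}+(j_kN)^{-1/t'}\sum_i\big(\|z_i\|+D_i\wh A_{\min R_i}(z_i)\big).
\]

The seminorms $U$ and $W$ are $q$-concave, so $\wh C_{m,k}(x_k)\le U(x_k)+W(x_k)$. For $z=x_k$ we have $\|z_i\|\le N^{-1/t}$, and also $D_i\wh A_{\min R_i}(z_i)\le N^{-1/t}$ by Proposition \ref{stept}(c). Therefore
\[
\wh C_{m,k}(x_k)\le m^{-1/t'}+j_k^{1/q-1/t}+2N_k^2\mu_k^{-1/q'}+N_k^{1/q-1/t}+2j_k^{-1/t'}.
\]
As $1<t<q$, the last four terms tend to zero. This proves \eqref{unseen}.

Pass to a subsequence of $\bar x$ which generates a spreading model. If $1\le r<p$, then $p_{j_k}>r$ for large $k$, and so $B^r_m\le C_{m,k}$ for such $k$. By \eqref{unseen}, $I_B^r(\bar x)=0$, and hence $I^r(\bar x)=0$. Proposition \ref{sm}(ii) gives the upper estimate. If $p<r<\infty$, then $p_{j_k}\le r$ for large $k$, and \eqref{seen} shows that $I^r(\bar x)\ge\theta/49$. By Proposition \ref{sm}(i), $\|a\|_*\ge(\theta^2/49)\|a\|_r$. Let $r$ decrease to $p$.
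\end{proof}

\begin{thm}\label{allsm}
For every $p\in F$, every block subspace $Y$ of $X$ contains a block sequence generating an $\ell_p$ spreading model. In particular $F\subseteq K(Y)$.
\end{thm}

\begin{proof}
Use Proposition \ref{stepq} for $p=q$, Proposition \ref{stept} for $p=t$, and Proposition \ref{stepp} for the remaining $p\in F$, if there are any.
\end{proof}

\section{The Krivine set of $X$}

It remains to exclude the exponents which do not belong to $F$. Ramsey's theorem reduces this to a choice between Propositions \ref{lower} and \ref{upper}.

\begin{thm}\label{exclude}
Let $r\in[1,\infty]\setminus F$ and $C\ge1$. There is $K\in\N$ such that no block sequence $x_1<\dots<x_K$ in $X$ satisfies
\begin{equation}\label{ellr}
C^{-1}|S|^{1/r}\le\Big\|\sum_{i\in S}x_i\Big\|\le C|S|^{1/r}
\end{equation}
for all non-empty $S\subseteq\{1,\dots,K\}$. In particular $K(X)\subseteq F$.
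\end{thm}

\begin{proof}
If $r>q$, then \eqref{ellr} and Lemma \ref{envelope}(iii) give $C^{-1}K^{1/q}\le CK^{1/r}$, which fails for large $K$. So assume $1<r<q$, and put
\[
p=\max(F\cap[1,r]),\qquad b=\min(F\cap[r,q]).
\]
Then $p<r<b$, and no label lies in $(p,b)$. Choose $n$ and then $M$ so that
\begin{equation}\label{nM}
6Cn^{1/b}+6<C^{-1}n^{1/r}\qquad\text{and}\qquad\theta n^{-2}M^{1/p}>CM^{1/r}.
\end{equation}
By Ramsey's theorem there is $K$ such that each colouring of the triples of $\{M+1,\dots,K\}$ with two colours has a homogeneous set with $\max\{n,2M+1\}$ elements. Suppose that $x_1<\dots<x_K$ satisfies \eqref{ellr}. Call a triple $u<v<w$ \emph{large} if
\[
\wh\tau^p_{\max\supp x_u,\,\min\supp x_v}(x_w)>n^{-2},
\]
and \emph{small} otherwise.

\emph{Case 1: there is a set $S$ with $n$ elements all of whose triples are small.} Apply Proposition \ref{upper} to the intervals $\ran x_i$, $i\in S$. Since $\|x_i\|\le C$, we get
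\[
\Big\|\sum_{i\in S}x_i\Big\|\le6Cn^{1/b}+6 .
\]
This contradicts \eqref{ellr} and \eqref{nM}.

\emph{Case 2: there are indices $M<u<v_1<w_1<\dots<v_M<w_M$ all of whose triples are large.} Put $D=\max\supp x_u$ and $m_i=\min\supp x_{v_i}$. Then $M<u\le D<m_1$, so $MD\le m_1^2$. Also $m_{i+1}>\max\supp x_{w_i}$, and $\wh\tau^p_{D,m_i}(x_{w_i})>n^{-2}$ for each $i$. Proposition \ref{lower} gives
\[
\Big\|\sum_{i=1}^Mx_{w_i}\Big\|\ge\theta n^{-2}M^{1/p},
\]
again contradicting \eqref{ellr} and \eqref{nM}.
\end{proof}

\begin{proof}[Proof of the main theorem]
Now let $F$ be any non-empty closed subset of $[1,\infty]$.

Suppose first that $F=\{p\}$. For $1<p<\infty$ take $X=\ell_p$. For $p=1$ take the Tsirelson space of \cite{FJ}, and for $p=\infty$ take its dual \cite{T}. These two spaces are reflexive and have 1-unconditional bases. In them, any $n$ successive normalized blocks supported after $n$ are 2-equivalent to the basis of $\ell_1^n$ and of $\ell_\infty^n$, respectively. The assertions follow.

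Suppose that $F$ has at least two points, and let $\sigma=\min F$. Let $X_0$ be the space constructed above for the set $F/\sigma$. Let $X$ be its $\sigma$-convexification, with norm $\|x\|_X=\||x|^\sigma\|_{X_0}^{1/\sigma}$. For a block sequence $(x_i)$,
\[
\Big\|\sum_ia_ix_i\Big\|_X=\Big\|\sum_i|a_i|^\sigma|x_i|^\sigma\Big\|_{X_0}^{1/\sigma}.
\]
Up to signs, the map $x\mapsto|x|^\sigma$ thus matches the block subspaces of the two spaces, and their block sequences. Under this correspondence the exponents of Krivine sets and of $\ell_p$ spreading models are multiplied by $\sigma$. Hence (i) follows from Theorems \ref{allsm} and \ref{exclude}.

If $X$ contained $c_0$ or $\ell_1$, then some block sequence would be equivalent to the basis of that space. Its span would have a one-point Krivine set, contrary to (i). By James' theorem on unconditional bases \cite[Vol.~I, Theorem 1.c.12]{LT}, $X$ is reflexive.

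Consequently every seminormalized basic sequence in $X$ is weakly null, and it has a subsequence which is a small perturbation of a block sequence. So every spreading model admitted by $X$ is equivalent to one generated by a normalized block sequence. This gives the ``only if'' part of (ii), by (i), and it gives (iii), by Corollary \ref{wellordered}. Every subspace of $X$ contains a small perturbation of a normalized block sequence, so the ``if'' part of (ii) follows from Theorem \ref{allsm}.

Finally, $X_0$ is $(\max F/\sigma)$-concave with constant one. Hence $X$ is $\sigma$-convex and $(\max F)$-concave with constants one. A Banach lattice which is $p$-convex and $q$-concave with constants one, for some $1<p\le q<\infty$, is uniformly convex and uniformly smooth \cite[Vol.~II, Proposition 1.d.5 and Theorem 1.f.1]{LT}. This proves (iv).
\end{proof}

We close with two questions which our construction does not settle. The first is \cite[Problem 3]{BFM}; it concerns finite representability by vectors which need not be successive blocks.

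\begin{problem}
Given a finite set $F\subset(2,\infty)$ with at least two points, is there a Banach space in each subspace of which the finitely representable $\ell_p$'s are exactly those with $p\in F\cup\{2\}$?
\end{problem}

\begin{problem}
Let $G\subset[1,\infty)$ be a well ordered set which is not closed in $[1,\infty]$. Is there a reflexive space all of whose subspaces admit, up to equivalence, exactly the spreading models $\ell_p$ with $p\in G$?
\end{problem}

\end{document}
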